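\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\T}{{\mathbb{T}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Nonstable $K$-theory by factorization]{Nonstable $K$-theory of graph algebras by factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ara, Moreno and Pardo that,
for a row-finite graph $E$ and a field $K$, the monoids $V(L_K(E))$
and $V(C^*(E))$ are both naturally isomorphic to the graph monoid
$M_E$. A single count of dimensions proves injectivity in both
cases. Projections over $C^*(E)$ are diagonalized by inverting a
Toeplitz operator. The proof uses neither Bergman's theorems, nor
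any computation of $K$-groups, nor the ideal structure of graph
algebras. We add a direct proof that $M_E$ is separative, which
recovers stable weak cancellation for $C^*(E)$.
\end{abstract}
\maketitle

\section{Introduction}

A row-finite graph $E$ determines a $C^*$-algebra $C^*(E)$
\cite{CK, KPR} and, over each field $K$, a Leavitt path algebra
$L_K(E)$ \cite{AA, AMP}. In both algebras the vertices are
idempotents, and a vertex which emits edges is equivalent to the
direct sum of the ranges of these edges. The graph monoid $M_E$ is
the abelian monoid presented by these relations. The main theorem
of Ara, Moreno and Pardo \cite[Theorems 3.5 and 7.1]{AMP} states
that the natural maps
$$M_E\longrightarrow V(L_K(E))\qquad\text{and}\qquad
V(L_\C(E))\longrightarrow V(C^*(E))$$
are isomorphisms, where $V$ denotes the monoid of equivalence
classes of idempotent matrices. Our purpose is to prove this
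theorem, in full generality, by elementary means (Theorems
\ref{thm:L} and \ref{thm:C}).

In \cite{AMP}, the first isomorphism is derived from Bergman's
theory of universal ring constructions \cite{Bergman}. The second
is the harder one. Its proof combines the first with the
computation of $K_0(C^*(E))$ in \cite{RS}, the description of the
gauge-invariant ideals and their quotients in \cite{BPRS}, and the
separativity of $M_E$, obtained from Brookfield's work
\cite{Brook}. It proceeds by induction along a composition series,
with different arguments for ideals of stable rank one and for
purely infinite ideals. The recent survey \cite[Theorem 2.8]{Ara}
still refers to this proof, and we know of no other for
$C^*(E)$.

We work instead with the ordinary path algebra $P$ of a finite
graph. Multiplication by a suitable unitary matrix of paths turns
any matrix over $L_K(E)$ into a matrix over $P$. Thus an
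equivalence between two sums of vertices, over either algebra, can
be implemented by a matrix over $P$. This matrix has a
finite-dimensional cokernel on the space of paths, and a basis of
the cokernel lists the relations of $M_E$ that lead from one sum to
the other (Proposition \ref{prop:count}). Next, given a projection
$p$ over $C^*(E)$, the same unitaries let us approximate $2p-1$ by
an element $h=y+y^*$, with $y$ a matrix over $P$. After adding a
small scalar to $h$, its Toeplitz operator $T_h$ is invertible. The
solution $g$ of $T_hg=1$ then turns out to be an invertible matrix
over $C^*(E)$ for which $g^*hg$ is a constant matrix (Proposition
\ref{prop:factor}). It follows that $p$ is equivalent to a sum of
vertices. Beyond the basic properties of $V$, the only background
required is elementary spectral theory, Fredholm operators and
Fourier series.

The algebraic half of the argument owes its method to earlier work.
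It rests on Lewin's Schreier technique \cite{Lewin}, which
Rosenmann and Rosset \cite{RR} applied to localizations of free
algebras, and on viewing $L_K(E)$ as a flat localization of $P$, as
in Ara and Brustenga \cite{AB}. The closest source is the paper of
\'Anh and Siddoway \cite{AS}, who obtain in this way the projective
modules and the module type of the Leavitt algebras $L_K(1,n)$, and
the group $K_0(L_K(E))$ for finite $E$. We perform the count inside
$M_E$, and in a form which also applies to Hilbert spaces. For the
graph with a single loop, Proposition \ref{prop:factor} is the
classical Wiener--Hopf factorization of a Hermitian matrix function
with invertible Toeplitz operator \cite{GK, CG}; for positive
operators on the full Fock space, factorization theorems are due to
Popescu \cite{Popescu}. What we believe to be new is the indefinite
factorization inside $C^*(E)$, and the resulting direct computation
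of $V(C^*(E))$.

The paper is arranged as follows. Section 2 fixes notation and
reduces the problem to finite graphs. Section 3 contains the
combinatorics of paths, from which $V(L_K(E))$ is obtained in
Section 4. The factorization is proved in Section 5 and applied to
$V(C^*(E))$ in Section 6. Section 7 is not needed for the main
theorem. There we verify refinement and separativity for $M_E$
directly, so that stable weak cancellation for $C^*(E)$ also
receives an elementary proof.

\section{Basic concepts}

For a ring $R$, the monoid $V(R)$ consists of the classes of
idempotent matrices over $R$, where $p\sim q$ if $p=xy$ and $q=yx$
for some matrices $x,y$. Addition is the block sum. If $R$ is
unital, this is the monoid of finitely generated projective right
(or left) modules. If $R$ is a $C^*$-algebra, every class contains
a projection, $\sim$ is Murray--von Neumann equivalence on
projections, and homotopic projections are equivalent. The functor
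$V$ preserves direct limits, both of rings and of $C^*$-algebras.
See \cite[Sections 4 and 5]{Black} for these facts.

For an invertible self-adjoint element $h$ of a unital
$C^*$-algebra, let $\chi(h)$ be its spectral projection for
$(0,\infty)$. It depends continuously on $h$. We have
\begin{equation}\label{eq:inertia}
\chi(g^*hg)\sim\chi(h)\qquad\text{for every invertible }g.
\end{equation}
Indeed, write $g=u|g|$ with $u$ unitary and put $g_t=u|g|^t$. Then
$\chi(g_t^*hg_t)$, $0\le t\le1$, joins $u^*\chi(h)u$ to
$\chi(g^*hg)$.

Let $E=(E^0,E^1,r,s)$ be a {\em row-finite} graph, so that
$s^{-1}(v)$ is finite for all $v\in E^0$. A {\em sink} is a vertex
with $s^{-1}(v)=\emptyset$. The $K$-algebra $L=L_K(E)$ has
generators $v\in E^0$ and $e,e^*$ for $e\in E^1$, and relations
\begin{gather*}
vw=\delta_{v,w}v,\qquad s(e)e=er(e)=e,\qquad r(e)e^*=e^*s(e)=e^*,\\
e^*f=\delta_{e,f}r(e),\qquad
v=\sum_{s(e)=v}ee^*\quad(v\text{ not a sink}).
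\end{gather*}
The universal $C^*$-algebra for these relations, with $v$
self-adjoint and $e^*$ the adjoint of $e$, is $A=C^*(E)$. The
canonical map $\psi\colon L_\C(E)\to A$ has dense image. The
abelian monoid $M_E$ has generators $[v]$, $v\in E^0$, and
relations
$$[v]=\sum_{s(e)=v}[r(e)]\qquad(v\text{ not a sink}).$$
The idempotents $ee^*$ are orthogonal and $ee^*\sim r(e)$. Sending
$[v]$ to the class of $v$ therefore defines homomorphisms
$$\eta_L\colon M_E\to V(L),\qquad \eta_A\colon M_E\to V(A),$$
and $\eta_A=V(\psi)\circ\eta_L$ when $K=\C$.

\begin{lemma}\label{lem:finite}
If $\eta_L$ is bijective for all finite graphs, it is bijective for
all row-finite graphs. The same holds for $\eta_A$.
\end{lemma}

\begin{proof}
We recall the reduction from \cite[Section 3]{AMP}. Call a subgraph
{\em complete} if each of its vertices emits in it either no edge,
or all the edges it emits in $E$. By row-finiteness, the finite
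complete subgraphs form a directed family with union $E$. Each of
the three presentations above is the directed union of the
presentations for these subgraphs. By the universal properties,
$M_E$, $L$ and $A$ are the corresponding direct limits. The maps
$\eta_L$ and $\eta_A$ are natural for inclusions of complete
subgraphs, and $V$ preserves direct limits.
\end{proof}

{\em From now on $E$ is finite, unless stated otherwise.} Thus
$\sum_vv=1$. A {\em path} is either a vertex or a word
$\mu=e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$. Its length is denoted
by $|\mu|$, and $\mu^*=e_n^*\cdots e_1^*$. The relations give
\begin{equation}\label{eq:product}
\mu^*\nu=\begin{cases}\lambda&\text{if }\nu=\mu\lambda,\\
\lambda^*&\text{if }\mu=\nu\lambda,\\
0&\text{otherwise,}\end{cases}
\end{equation}
so $L$ is spanned by the elements $\mu\nu^*$. The {\em path
algebra} $P$ has the paths as a $K$-basis, multiplied by
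concatenation.

We will use one concrete representation. Let $\Omega$ consist of
the infinite paths $e_1e_2\cdots$ and the finite paths ending at a
sink. On the vector space with basis $\Omega\times\Z$, let $v$ be
the projection onto the span of the $(\omega,k)$ with
$s(\omega)=v$, and put
$$e(\omega,k)=(e\omega,k+1),\qquad e^*(e\omega,k+1)=(\omega,k)
\qquad\text{if }s(\omega)=r(e),$$
with $e$ and $e^*$ vanishing on the remaining basis vectors. The
relations hold, so $L$ acts on this space, and likewise $A$ acts on
$\ell^2(\Omega\times\Z)$. For each vertex $w$ choose
$\omega_w\in\Omega$ starting at $w$. The basis vectors
\begin{equation}\label{eq:hat}
\widehat\mu=\mu\cdot(\omega_{r(\mu)},0)=(\mu\omega_{r(\mu)},|\mu|)
\end{equation}
are distinct for distinct paths $\mu$. Hence the paths are linearly
independent in $L$ and in $A$, and we regard $P$ as a subalgebra of
$L$ and, when $K=\C$, of $A$.

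Finally, let $a=(v_1,\dots,v_n)$ and $b=(w_1,\dots,w_m)$ be {\em
lists} of vertices, with repetitions allowed. Write $a_w$ for the
number of occurrences of $w$ in $a$, and put
$[a]=\sum_i[v_i]\in M_E$ and
$1_a=\operatorname{diag}(v_1,\dots,v_n)$. For $R=P$, $L$ or $A$,
let $R^a=\bigoplus_iv_iR$, a right module of columns, and let
$R(a,b)$ be the set of matrices with $(i,j)$ entry in $v_iRw_j$. We
call $x\in R(a,b)$ {\em invertible} if $xy=1_a$ and $yx=1_b$ for
some $y\in R(b,a)$. Such an $x$ exists if and only if
$1_a\sim1_b$. If $a$ contains every vertex exactly $k$ times, we
may identify $R^a$ with $R^k$ and $R(a,a)$ with $M_k(R)$; this does
not change classes in $V(R)$.

\section{Path algebras and graph monoids}

An {\em $a$-path} is a column in $P^a$ with exactly one nonzero
entry, that entry being a path. The $a$-paths form a basis of
$P^a$, and they have lengths, ranges and initial segments in the
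obvious sense. Those of length zero, the columns of $1_a$, are
called {\em roots}. A set $S$ of $a$-paths is {\em initial} if it
is closed under taking initial segments. Its {\em boundary}
$\partial S$ consists of the $a$-paths outside $S$ all of whose
proper initial segments lie in $S$. Each $a$-path outside $S$ is
uniquely of the form $\beta\mu$, with $\beta\in\partial S$ and
$\mu$ a path, and
\begin{equation}\label{eq:boundary}
S\sqcup\partial S=\{\text{roots}\}\sqcup
\{\alpha e\mid\alpha\in S,\ e\in E^1,\ s(e)=r(\alpha)\}.
\end{equation}

\begin{lemma}\label{lem:expand}
Let $S$ be a finite initial set of $a$-paths, none of which ends at
a sink. Let $c$ be the list of ranges of the elements of
$\partial S$, and let $U\in P(a,c)$ have these elements as its
columns. Then $[c]=[a]$ in $M_E$, and $UU^*=1_a$, $U^*U=1_c$ over
$L$.
\end{lemma}

\begin{proof}
No element of $\partial S$ is an initial segment of another, so
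$U^*U=1_c$ by \eqref{eq:product}. The other two equalities hold for
$S=\emptyset$, whose boundary is the set of roots. Build $S$ one
element at a time, in order of length. Adding $\alpha$ replaces
$\alpha$ in the boundary by all the $\alpha e$ with
$s(e)=r(\alpha)$. As $r(\alpha)$ is not a sink, this changes
neither $\sum_{\beta\in\partial S}[r(\beta)]$ nor
$\sum_{\beta\in\partial S}\beta\beta^*$.
\end{proof}

We write $U_n$ for the matrix $U$ obtained when $S$ consists of all
$a$-paths of length less than $n$ that do not end at a sink. Its
columns are the $a$-paths whose nonzero entry lies in
$$\Lambda_n=\{\mu\mid |\mu|=n,\text{ or }|\mu|<n\text{ and }
r(\mu)\text{ is a sink}\}.$$

\begin{lemma}\label{lem:clear}
We have $\sum_{\mu\in\Lambda_n}\mu\mu^*=1$, and each $x\in L$
satisfies $x\Lambda_n\subseteq P$ for all large $n$. In particular,
if $x\in L(b,a)$, then $xU_n$ has entries in $P$ for all large $n$.
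\end{lemma}

\begin{proof}
For the first claim, take $a=(v)$ in Lemma \ref{lem:expand} and sum
over $v$. If $n\ge|\nu|$, no $\mu\in\Lambda_n$ is a proper initial
segment of $\nu$, so $\nu^*\mu\in P$ by \eqref{eq:product}. This
gives the second claim.
\end{proof}

The next lemma is the usual Schreier basis argument; compare
\cite{Lewin} and \cite[Theorem 4.5]{AS}.

\begin{lemma}\label{lem:schreier}
For every submodule $N$ of $P^a$ there is an initial set $S$ of
$a$-paths which is a basis of $P^a$ modulo $N$. Moreover, there are
elements $x_\beta\in Nr(\beta)$, for $\beta\in\partial S$, such
that $(t_\beta)\mapsto\sum x_\beta t_\beta$ is an isomorphism
$\bigoplus_{\beta\in\partial S}r(\beta)P\to N$.
\end{lemma}

\begin{proof}
Well-order the $a$-paths by length, then by the position of the
nonzero entry, and then lexicographically. The {\em leading path}
of a nonzero element of $P^a$ is the largest $a$-path occurring in
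it. If $x$ has leading path $\alpha$ and $s(\mu)=r(\alpha)$, then
$x\mu$ has leading path $\alpha\mu$. So the set $S$ of $a$-paths
which are not leading paths of elements of $N$ is initial. It is
independent modulo $N$ by definition, and it spans $P^a$ modulo $N$
by induction on the order.

For $\beta\in\partial S$ choose $x_\beta\in Nr(\beta)$ with leading
path $\beta$. The elements $x_\beta\mu$, with $s(\mu)=r(\beta)$,
have distinct leading paths $\beta\mu$, and these exhaust the
leading paths of elements of $N$. Hence the $x_\beta\mu$ form a
$K$-basis of $N$.
\end{proof}

When $K=\C$, let $F$ be the Hilbert space having the paths as an
orthonormal basis. Concatenation makes it a $P$-bimodule containing
$P$, and we define $F^a$ and $F(a,b)$ as before. The following
count will give the injectivity of both $\eta_L$ and $\eta_A$.

\begin{proposition}\label{prop:count}
Let $H$ be either $P$ or $F$, and let $x\in P(a,b)$. Suppose that
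left multiplication $x\colon H^b\to H^a$ is injective, and that its
image $N$ has finite codimension, satisfies $P^a+N=H^a$, and
contains every $a$-path ending at a sink. Then $[a]=[b]$ in $M_E$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:schreier}, applied to $N\cap P^a$, gives an initial
set $S$ which is a basis of $H^a$ modulo $N$. It is finite, and
none of its elements ends at a sink. By Lemma \ref{lem:expand}, the
list $c$ of ranges of $\partial S$ satisfies $[c]=[a]$. We show
that $c_w=b_w$ for each vertex $w$.

Let $m_w$ be the number of elements of $S$ with range $w$. This is
the codimension of $Nw$ in $H^aw$. By \eqref{eq:boundary},
$$m_w+c_w=a_w+\sum_{r(e)=w}m_{s(e)}.$$
Sorting paths by their last edge, we have
$$H^aw=K^{a_w}\oplus\bigoplus_{r(e)=w}H^ae,$$
and right multiplication by $e$ is a bijection $H^as(e)\to H^ae$
taking $Ns(e)$ onto $Ne$. So $N'=\bigoplus_{r(e)=w}Ne$ has
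codimension $a_w+\sum_{r(e)=w}m_{s(e)}=m_w+c_w$ in $H^aw$. The same
decomposition for $H^bw$, transported by $x$, shows that $N'$ has
codimension $b_w$ in $Nw$, and hence codimension $m_w+b_w$ in
$H^aw$. Thus $c_w=b_w$.
\end{proof}

\section{The monoid of a Leavitt path algebra}

\begin{theorem}\label{thm:L}
For every row-finite graph $E$ and every field $K$, the natural map
$\eta_L\colon M_E\to V(L_K(E))$ is an isomorphism. If $E$ is
finite, then $L_K(E)$ has global dimension at most one.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:finite} we may take $E$ finite. Let $Q$ be any
submodule of $L^a$. Apply Lemma \ref{lem:schreier} to
$N=Q\cap P^a$, and consider
$$\Phi\colon\bigoplus_{\beta\in\partial S}r(\beta)L\to Q,\qquad
(t_\beta)\mapsto\sum x_\beta t_\beta.$$
If $q\in Q$ and $n$ is large, Lemma \ref{lem:clear} gives
$q=\sum_{\mu\in\Lambda_n}(q\mu)\mu^*$ with all $q\mu\in N$. So
$\Phi$ is onto. If $\Phi(t)=0$ and $n$ is large, then for each
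$\mu\in\Lambda_n$ the element $t\mu$ has entries in $P$ and lies in
the kernel, so $t\mu=0$ by Lemma \ref{lem:schreier}. Then
$t=\sum(t\mu)\mu^*=0$. Thus $Q\cong\bigoplus_\beta r(\beta)L$, and
the sum is finite if $Q$ is finitely generated. This shows that
$\eta_L$ is surjective. It also shows that all right ideals of $L$
are projective. So are all left ideals, since exchanging $e$ and
$e^*$ defines an anti-automorphism of $L$.

Now suppose that $\eta_L([a])=\eta_L([b])$, and take an invertible
$x\in L(a,b)$. By Lemmas \ref{lem:expand} and \ref{lem:clear} we
can replace $x$ by some $xU_n$, without changing $[b]$, and assume
that $x\in P(a,b)$. Then $x\colon P^b\to P^a$ is injective. Let now
$U_m$ be formed from the list $a$. For large $m$, the matrix
$x^{-1}U_m$ has entries in $P$, so $xP^b$ contains the columns of
$U_m$. It therefore contains all $a$-paths of length at least $m$,
and all those ending at a sink. Proposition \ref{prop:count}, with
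$H=P$, gives $[a]=[b]$.
\end{proof}

\section{Factorization}

In this section $K=\C$. Using the vectors $\widehat\mu$ of
\eqref{eq:hat}, we identify $F$ with a closed subspace of
$\ell^2(\Omega\times\Z)$. It is invariant under $P$, which acts on
it by left multiplication. The {\em Toeplitz operator} $T_x$ of
$x\in A$ is the compression of $x$ to $F$. Compressing entrywise,
we get $T_x\colon F^b\to F^a$ for $x\in A(a,b)$. Note that
$T_{x^*}=T_x^*$.

\begin{lemma}\label{lem:fredholm}
Let $x\in A(a,b)$ be invertible. Then $T_x$ is Fredholm, and its
image contains every $a$-path ending at a sink. If $x\in P(a,b)$,
then $T_x$ is also injective.
\end{lemma}

\begin{proof}
Vertices and edges leave $F$ invariant, and $e^*\widehat\mu\in F$
for all but finitely many $\mu$, namely whenever $|\mu|>0$. So the
projection onto $F$ commutes with the generators of $A$ modulo
operators of finite rank, and with all of $A$ modulo compact
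operators. Hence $T_{x^{-1}}$ is an inverse of $T_x$ modulo compact
operators. If $w$ is a sink, then $\omega_w=w$, so $Fw$ is
invariant under every $e^*$ and therefore under $A$. Thus
$T_xT_{x^{-1}}$ is the identity on $F^aw$. Finally, if
$x\in P(a,b)$, then $T_x$ is the restriction of an injective
operator.
\end{proof}

The {\em gauge action} of the circle $\T$ on $A$ is given by
$\gamma_z(v)=v$ and $\gamma_z(e)=ze$. An element $x\in A(a,a)$ has
Fourier coefficients $x_k=\int_\T z^{-k}\gamma_z(x)\,dz$, where
$dz$ is normalized Haar measure, and by Fej\'er's theorem they
determine $x$. For $x\in P(a,a)$, the coefficient $x_k$ is the part
of $x$ involving paths of length $k$. Let $B$ be the closure of
$P(a,a)$ in $A(a,a)$. Let $D\subseteq B$ be the $C^*$-algebra of
{\em constant} matrices, those whose entries are scalar multiples
of vertices; thus $D\cong\prod_wM_{a_w}(\C)$. By continuity, all
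$x,x'\in B$ satisfy
\begin{equation}\label{eq:series}
x_k=0\ \ (k<0),\qquad x_0\in D,\qquad
(xx')_k=\sum_{j=0}^kx_jx'_{k-j}.
\end{equation}

We write $\|\cdot\|_2$ for the Hilbert space norm on $F(a,a)$. If
$t=\sum c_\mu\mu$ is a linear combination of paths of equal length,
then $t^*t=\sum|c_\mu|^2r(\mu)$ by \eqref{eq:product}. Applying
this to each entry, we obtain
\begin{equation}\label{eq:norm}
\|x\|\le\|x\|_2\quad\text{if all paths occurring in $x\in P(a,a)$
have equal length.}
\end{equation}

\begin{proposition}\label{prop:factor}
Let $h=y+y^*$, with $y\in P(a,a)$, and suppose that $T_h$ is
invertible. Then there is an invertible $g\in A(a,a)$ such that
$g^*hg$ is an invertible element of $D$.
\end{proposition}

\begin{proof}
Write $1$ for $1_a$. The operator $T_h=T_y+T_y^*$ commutes with the
projections $F^a\to F^aw$. Acting column by column, it is therefore
invertible on $F(a,a)$. Let $\xi\in F(a,a)$ solve $T_h\xi=1$, and
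let $g_k\in P(a,a)$ be the part of $\xi$ involving paths of length
$k$.

We first show that $\sum_kg_k$ converges in $B$. For $z\in\T$, let
$\Gamma_z$ be the unitary operator on $F(a,a)$ which multiplies
paths of length $k$ by $z^k$. Then
$\Gamma_zT_h\Gamma_z^{-1}=T_{\gamma_z(h)}$ is a trigonometric
polynomial in $z$ with invertible values. Hence
$$\sum_{k\ge0}z^kg_k=\Gamma_z\xi=T_{\gamma_z(h)}^{-1}1$$
is a smooth function from $\T$ to $F(a,a)$, and so
$\|g_k\|_2=O(k^{-2})$. By \eqref{eq:norm}, the sums
$G_n=g_0+\dots+g_n$ converge in norm to an element $g\in B$.

Next we compute $hg$. Let $\ell$ bound the lengths of the paths
occurring in $y$. For paths $\mu,\nu$ we have $T_\mu\nu=\mu\nu$. By
\eqref{eq:product} we also have $T_\mu^*\nu=\mu^*\nu$, unless $\nu$
is a proper initial segment of $\mu$. In that case $T_\mu^*\nu=0$,
while $\mu^*\nu$ is the adjoint of a path of positive length. If
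$\mu$ occurs in $y$, this requires $|\nu|<\ell$. So there is a
single $u\in P(a,a)$, with $u_0=0$, such that
$$hG_n=T_hG_n+u^*\qquad\text{for all }n\ge\ell.$$
The matrix $T_hG_n-1=T_h(G_n-\xi)$ tends to zero in $\|\cdot\|_2$.
Its first expression involves only lengths at most $n+\ell$, and
its second only lengths greater than $n-\ell$. As at most $2\ell$
lengths occur, it tends to zero in norm, by \eqref{eq:norm}.
Putting $f=1+u$, we conclude that
$$hg=f^*,\qquad f\in B,\qquad f_0=1.$$

Now $d=g^*hg=fg$ is self-adjoint and lies in $B$. So $d_k=0$ for
all $k\ne0$, that is, $d\in D$. Observe that
\begin{equation}\label{eq:cancel}
x\in B\text{ and }fx=0\quad\Longrightarrow\quad x=0,
\end{equation}
since by \eqref{eq:series} the first nonzero Fourier coefficient of
$x$ would also be one of $fx$. Suppose that $dx=0$ with $x\in D$.
Then $gx=0$ by \eqref{eq:cancel}, so $f^*x=hgx=0$, and
$x=(f^*x)_0=0$. As $D$ is finite-dimensional, $d$ is invertible in
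$D$. Finally, $(d^{-1}f)g=1$, and $f(gd^{-1}f-1)=0$ gives
$g(d^{-1}f)=1$ by \eqref{eq:cancel}. Thus $g$ is invertible.
\end{proof}

\section{The monoid of a graph $C^*$-algebra}

\begin{theorem}\label{thm:C}
For every row-finite graph $E$, the natural maps
$\eta_A\colon M_E\to V(C^*(E))$ and
$V(\psi)\colon V(L_\C(E))\to V(C^*(E))$ are isomorphisms.
\end{theorem}

\begin{proof}
Since $\eta_A=V(\psi)\circ\eta_L$, Theorem \ref{thm:L} and Lemma
\ref{lem:finite} leave us to prove that $\eta_A$ is bijective for
finite $E$.

Suppose that $\eta_A([a])=\eta_A([b])$. The invertible elements of
$A(a,b)$ then form a nonempty open set, so one of them, say $x$,
has entries in $\psi(L)$. Replacing $x$ by some $xU_n$, which does
not change $[b]$, we may assume that $x\in P(a,b)$. By Lemma
\ref{lem:fredholm}, the map $x\colon F^b\to F^a$ is injective, and
its image $N$ is closed, has finite codimension, and contains the
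$a$-paths ending at sinks. The image of $P^a$ is dense in the
finite-dimensional space $F^a/N$, so $P^a+N=F^a$. Proposition
\ref{prop:count}, with $H=F$, gives $[a]=[b]$.

For surjectivity, let $p\in A(a,a)$ be a projection. Choose a
self-adjoint $x\in A(a,a)$, with entries in $\psi(L)$, such that
$$\|x-(2p-1_a)\|<1.$$
By Lemma \ref{lem:clear} and \eqref{eq:product}, the entries of
$U_n^*xU_n$ lie in $P+P^*$ for large $n$. Conjugating both $x$ and
$p$ by the unitary $U_n$ changes the list $a$, but preserves the
inequality and the class of $p$. So we may assume that
$x=y'+(y'')^*$ with $y',y''\in P(a,a)$. As $x$ is self-adjoint,
$x=y+y^*$ for $y=(y'+y'')/2$.

Since $2p-1_a$ is unitary, $x$ is invertible. By Lemma
\ref{lem:fredholm}, $T_x$ is a self-adjoint Fredholm operator, so
$0$ is not an accumulation point of its spectrum. Hence, for a
small real $t\ne0$, the element $h=x+t1_a$ has $T_h$ invertible and
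still satisfies $\|h-(2p-1_a)\|<1$. The segment from $2p-1_a$ to
$h$ consists of invertible self-adjoint elements, so
$p=\chi(2p-1_a)\sim\chi(h)$. Proposition \ref{prop:factor} applies
to $h$, and by \eqref{eq:inertia} we get
$$p\sim\chi(h)\sim\chi(g^*hg)\in D.$$
Every projection in $D\cong\prod_wM_{a_w}(\C)$ is equivalent to a
diagonal one, and hence to $1_b$ for a sublist $b$ of $a$. So the
class of $p$ is $\eta_A([b])$.
\end{proof}

\begin{example}
{\rm The list $b$ may depend on the sign of $t$. Let $E$ have one
vertex $v$ and two edges, and let $U=(e_1\ \,e_2)$. For $0<|t|<1$
put
$$h=\begin{pmatrix}t&U\\U^*&tI_2\end{pmatrix},\qquad
g=\begin{pmatrix}1&-t^{-1}U\\0&I_2\end{pmatrix}.$$
Then $g^*hg=\operatorname{diag}(t,\,t-t^{-1},\,t-t^{-1})$. The
projection $\chi(h)$ is independent of $t$. Positive $t$ shows that
it is equivalent to $v$, and negative $t$ that it is equivalent to
$v\oplus v$. This is the defining relation $[v]=2[v]$ of $M_E$.}
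\end{example}

\section{Refinement and separativity}

An abelian monoid has {\em refinement} if, whenever
$a_1+a_2=b_1+b_2$, there are $c_{ij}$ with $a_i=c_{i1}+c_{i2}$ and
$b_j=c_{1j}+c_{2j}$. It is {\em separative} if $a+c=b+c$ implies
$a=b$ whenever $c$ is a summand both of a multiple of $a$ and of a
multiple of $b$. In the next proof, the argument for refinement is
that of \cite[Section 4]{AMP}. The argument for separativity
replaces the appeal to \cite{Brook}; its last step is a standard
one for realizing firing counts in Petri nets, as in
\cite{Esparza}.

\begin{proposition}\label{prop:sep}
For every row-finite graph $E$, the monoid $M_E$ is separative and
has refinement.
\end{proposition}

\begin{proof}
Both properties pass to direct limits, so let $E$ be finite. Regard
lists as nonnegative vectors in $\Z^{E^0}$. For $v$ not a sink put
$\Delta v=\sum_{s(e)=v}r(e)-v$, and extend $\Delta$ linearly. If
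$a_v\ge1$, we may {\em fire} $v$, replacing $a$ by $a+\Delta v$.
Two distinct vertices that can be fired from $a$ can be fired in
either order, with the same result. It follows that $[a]=[b]$ if
and only if $a$ and $b$ can be fired to a common vector. Each
firing of a sum can be assigned to one of its summands, so $M_E$
inherits refinement from the free abelian monoid.

Let $C(a)$ be the set of cycles reachable from the support of $a$.
It is unchanged by firing, and $C(a+b)=C(a)\cup C(b)$. Suppose that
$[a]+[c]=[b]+[c]$, with $[c]$ a summand of multiples of both $[a]$
and $[b]$. Then $C(c)\subseteq C(a)=C(b)$. Let $W$ be the set of
non-sinks reachable from the cycles in $C(a)$. A path of length
$|E^0|$ contains a cycle, so by Lemma \ref{lem:expand} we may
assume that $a,b,c$ are supported on $W$ and the sinks. Only
vertices of $W$ can then ever be fired, and therefore
$b=a+\Delta z$ for some $z\in\Z^W$.

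All of $W$ remains reachable after any firing of $a$ or $b$. So
there are firing sequences from $a$ and from $b$ which use every
vertex of $W$. Let $x',x''\in\Z^W$ count their firings, and put
$x=\max(x',x''+z)$, coordinatewise. Extending vectors by zero
outside $W$, we have
$$(a+\Delta x)_w=a_w+\sum_{r(e)=w}x_{s(e)}-x_w.$$
For each $w$, this is at least the $w$-coordinate of one of the
nonnegative vectors $a+\Delta x'$ and
$a+\Delta(x''+z)=b+\Delta x''$. Thus
$$d:=a+\Delta x=b+\Delta(x-z)\ge0,\qquad x\ge x',\qquad
x-z\ge x''.$$
By symmetry, it suffices to show that $a$ can be fired to $d$.

Continue the sequence counted by $x'$ for as long as possible while
keeping its count $u$ at most $x$. Then $a+\Delta u$ vanishes on
$Y=\{w\mid u_w<x_w\}$. For $w\in Y$ we get
$$0\le d_w=\sum_{r(e)=w}(x-u)_{s(e)}-(x-u)_w,$$
so $w$ receives an edge from $Y$. If $Y$ is nonempty, it therefore
contains a cycle. The vertices of this cycle have been fired, so at
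some stage the support met the cycle. No firing can destroy that
property, and this contradicts the vanishing of $a+\Delta u$ on
$Y$. Hence $u=x$, as required.
\end{proof}

A $C^*$-algebra has {\em stable weak cancellation} if any two
projections $p,q$ in a matrix algebra over it, which generate the
same closed ideal $I$ and have the same class in $K_0(I)$, are
equivalent.

\begin{corollary}
For every row-finite graph $E$, the monoids $V(L_K(E))$ and
$V(C^*(E))$ are separative refinement monoids, and $C^*(E)$ has
stable weak cancellation.
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{thm:L} and \ref{thm:C}
and Proposition \ref{prop:sep}. For the second we argue as in
\cite[Proposition 2.1]{AMP}. Given $p,q$ as above, both are full in
$I$. So their equality in $K_0(I)$ means that
$[p]+n[p]=[q]+n[p]$ in $V(C^*(E))$ for some $n$, and $[p]$ is a
summand of a multiple of $[q]$. Separativity gives $p\sim q$.
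\end{proof}

\end{document}
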